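\documentclass{article}

\usepackage[french,english]{babel}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm,bbm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}

\title{Quasi-stationary distributions of diffusion processes in a convex domain: dimension-free convergence and simulation in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a diffusion with affine drift, absorbed at the boundary of a bounded convex domain of $\RR^d$. We prove that the density of its conditional law with respect to the quasi-stationary distribution tends to $1$, uniformly in the initial condition, with bounds that depend only on the diameter of the domain. A dimension-free bound also holds for linear Langevin dynamics. In the elliptic case, we deduce that the quasi-stationary distribution can be sampled, and the absorption rate computed, in time polynomial in $d$. By contrast, resampling the process from its occupation measure can take exponential time. The proofs combine stochastic control with log-concave sampling.
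\end{abstract}

\selectlanguage{french}
\begin{abstract}
Pour une diffusion à dérive affine, absorbée au bord d'un convexe borné de $\RR^d$, nous établissons une convergence uniforme vers la distribution quasi-stationnaire, à une vitesse qui ne dépend que du diamètre. Nous en déduisons un algorithme de simulation de coût polynomial en $d$, alors que le rééchantillonnage selon la mesure d'occupation peut demander un temps exponentiel.
\end{abstract}
\selectlanguage{english}

\noindent\textit{Keywords:} quasi-stationary distributions, Harnack inequalities, fundamental gap, log-concave sampling, processes with reinforcement.

\medskip\noindent\textit{2020 Mathematics Subject Classification.} Primary: 60J60, 65C05; Secondary: 35P15, 68W20.

\section{Introduction}

Let $(X_t)_{t\geq0}$ be a Markov process on $E\cup\{\partial\}$, absorbed at $\partial$ at time $\tau_\partial$, such that $\PP_x(t<\tau_\partial)>0$ for all $x\in E$ and $t\geq 0$. For bounded measurable $f$ and a probability measure $\mu$ on $E$, set
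\[
P_tf(x)=\EE_x[f(X_t)\one_{t<\tau_\partial}],\qquad
\varphi_t(\mu)=\PP_\mu(X_t\in\cdot\mid t<\tau_\partial).
\]
A \emph{quasi-stationary distribution} is a probability measure $\alpha$ fixed by every $\varphi_t$. It satisfies $\alpha P_t=e^{-\lambda_0t}\alpha$, where $\lambda_0$ is called the absorption rate.

One way to simulate $\alpha$ is to run a process $Y$ that moves like $X$ and restarts, at each absorption, from a point drawn from its occupation measure
\[
\mu_t=\frac1t\int_0^t\delta_{Y_s}\,ds .
\]
We write $\theta_1<\theta_2<\cdots$ for the restart times. The method is due to Aldous, Flannery and Palacios~\cite{AFP} for finite chains. It was extended to compact spaces in~\cite{BCP} and to non-compact spaces with soft killing in~\cite{MV}. Bena\"im, Champagnat and Villemonais~\cite{BCV} proved that $\mu_t\to\alpha$ almost surely for elliptic diffusions absorbed at the boundary of a bounded $C^2$ domain. Later work treats Euler schemes~\cite{PR} and reducible chains~\cite{BBG}. The main alternative is the Fleming--Viot system~\cite{BHM}, for which time-uniform bounds with hard killing are given in~\cite{CCJS}. For finite chains there is also an exact sampler~\cite{GT}.

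Monte Carlo methods are needed above all in high dimension, for instance in molecular dynamics~\cite{LLLP}. The results above give no polynomial guarantee there, and there are two reasons for concern. First, the criterion of~\cite{CV,CCV}, on which~\cite{BCV} relies, yields a rate of convergence of $\varphi_t$ that is exponentially small in $d$ even for a cube. Second, the flow studied in~\cite{BCV} suggests an error of order $t^{-\gamma/(\lambda_0+\gamma)}$, where $\gamma$ is the spectral gap, and $\lambda_0$ is of order $d^2$ in the unit ball. An exponential cost has also been observed for branching methods in physics~\cite{Nemec}.

This paper asks whether quasi-stationary distributions can be simulated without the curse of dimension. We show that they can when the domain is convex and the drift is affine. The key is a Harnack inequality for $P_t$, valid up to the boundary, whose constant is $\exp(\pi^2\ell^2/4t)$ for a domain of diameter $\ell$. It depends neither on the dimension, nor on the drift, nor on the regularity of the boundary, and reversibility is not needed. A version holds for the degenerate Langevin process. We also prove that the reinforced process $Y$ needs exponential time in a cylinder, so that a different algorithm is needed.

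Convexity has a long history in this subject. Brascamp and Lieb~\cite{BL} proved that ground states of convex domains are log-concave. For self-adjoint operators this leads to a gap of order $\ell^{-2}$~\cite{SWYY,Smits}, whose sharp value was found by Andrews and Clutterbuck~\cite{AC}. In that case, uniform bounds like ours can be extracted from log-concavity and Wang's Harnack inequality~\cite{Wang}. For non-symmetric operators, Wolfson~\cite{Wolfson} obtained gaps that depend on the coefficients. Other results on conditioned semigroups assume curvature or contraction~\cite{Ocafrain,Whiteley}, and the convergence proved in~\cite{LRR} for the absorbed Langevin process has no explicit rate. On the algorithmic side, Lee~\cite{Lee} gave a \emph{quantum} algorithm for the principal eigenvalue of a convex polytope, polynomial in the dimension and the outer radius. We know of no earlier classical algorithm with a polynomial guarantee for $\alpha$ or for $\lambda_0$.

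Our proof of the Harnack inequality adapts Borell's stochastic proof of the Pr\'ekopa--Leindler inequality~\cite{Borell,Lehec}; see~\cite{CM} for versions with four functions. The new step is to let the interpolation weight move from $0$ to $1$ along the path, so that two conditioned paths exchange their endpoints. This is reminiscent of coupling by change of measure~\cite{ATW}. The algorithm samples a whole path, as in path integral Monte Carlo~\cite{Ceperley}, using the methods for convex bodies initiated by Dyer, Frieze and Kannan~\cite{DFK}.

Section~\ref{sec:main} contains the statements. Section~\ref{sec:semigroup} proves the Harnack inequality and the convergence of $\varphi_t$. Section~\ref{sec:algo} constructs the algorithm, and Section~\ref{sec:lower} proves the lower bound for $Y$.

\section{Main results}
\label{sec:main}

Let $D\subset\RR^d$ be a non-empty bounded convex open set of diameter $\ell$, let $V:D\to[0,\infty)$ be convex, and let $B$ be a standard Brownian motion in $\RR^d$. We consider two processes. The \emph{elliptic} one is
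\begin{equation}
dX_t=(MX_t+b)\,dt+dB_t,\qquad E=D. \tag{E}\label{E}
\end{equation}
The \emph{Langevin} one is $X=(q,p)$, where
\begin{equation}
dq_t=p_t\,dt,\quad dp_t=(M_0q_t+M_1p_t+b)\,dt+dB_t,\qquad E=D\times\RR^d. \tag{L}\label{L}
\end{equation}
The matrices $M,M_0,M_1$ and the vector $b$ are arbitrary. The \emph{position} means $X_t$ in~\eqref{E} and $q_t$ in~\eqref{L}. The process is absorbed when its position leaves $D$, and is also killed at rate $V$ of its position. By the support theorem, $P_t\one>0$ on $E$. Any constant invertible noise matrix reduces to this setting by a linear change of variables.

With $\|\cdot\|$ the operator norm and $C_0$ a universal constant, define
\[
\Delta(t)=\frac{\pi^2\ell^2}{4t}\ \text{ in case \eqref{E}},\qquad
\Delta(t)=C_0\ell^2\Big(\frac1{t^3}+\frac{\|M_0\|+\|M_1\|^2}{t}\Big)\ \text{ in case \eqref{L}}.
\]
Let $t_*$ solve $\Delta(t_*)=\pi^2/4$. Thus $t_*=\ell^2$ in case~\eqref{E}, and $t_*$ is of order $\ell^{2/3}+\ell^2(\|M_0\|+\|M_1\|^2)$ in case~\eqref{L}.

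\begin{thm}
\label{thm:mix}
For all $t>0$, all $x,y\in E$ and all bounded measurable $f,g\geq0$,
\begin{equation}
\label{eq:cross}
P_tf(x)\,P_tg(y)\leq e^{\Delta(t)}\,P_tg(x)\,P_tf(y).
\end{equation}
The process has a unique quasi-stationary distribution $\alpha$, and for every initial distribution $\mu$,
\begin{equation}
\label{eq:mix}
\Big\|\log\frac{d\varphi_t(\mu)}{d\alpha}\Big\|_{L^\infty(\alpha)}\leq 7\,e^{-t/(2t_*)},\qquad\forall t\geq t_*.
\end{equation}
\end{thm}

\begin{rem}
Taking $g=\one$ in~\eqref{eq:cross} gives Condition~(A1) of~\cite{CV} at time $t_*$, with the universal constant $c_1=e^{-\pi^2/4}$. We do not use Condition~(A2), whose constant is at most $(\pi/4)^d$ for Brownian motion in a cube. In case~\eqref{E}, the example of Brownian motion in an interval shows that $\Delta(t)$ is optimal up to the factor $\pi^2/4$ as $t\to0$, and that the rate $1/(2\ell^2)$ has the right order. We do not recover the sharp rate $3\pi^2/(2\ell^2)$ known in the self-adjoint case~\cite{AC}.
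\end{rem}

We now turn to simulation. An algorithm knows $D$ only through tests of the form ``$x\in D$'', and $V$ only through its values. Each test, evaluation, random draw or operation on real numbers has unit cost. For a signed measure, $\|\cdot\|_{TV}$ denotes the total mass of its absolute value.

\begin{thm}
\label{thm:algo}
Consider case~\eqref{E}. Assume that $B(0,1)\subset D\subset B(0,R)$ and that $\|M\|$, $|b|$, $\sup V$ and the Lipschitz constant of $V$ are at most $\Lambda$, where $R,\Lambda\geq1$ are given. Let $\varepsilon\in(0,1/2)$.
\begin{enumerate}
\item[(i)] There is a randomized algorithm, of cost polynomial in $d,R,\Lambda$ and $1/\varepsilon$, that returns a point whose law is within $\varepsilon$ of $\alpha$ in total variation, and a number that is within $\varepsilon$ of $\lambda_0$ with probability at least $3/4$.
\item[(ii)] If $M$, $b$ and $V$ vanish, then $\lambda_0$ can be computed with relative error $\varepsilon$, with probability at least $3/4$, at a cost polynomial in $d$, $\log R$ and $1/\varepsilon$.
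\end{enumerate}
\end{thm}

Part~(ii) is the analogue of the theorem of Dyer, Frieze and Kannan, with the principal Dirichlet eigenvalue in place of the volume. The polynomials have large degree, and we have not tried to make the algorithm practical. The next result shows that no polynomial bound holds for the reinforced process, even when $R=3$ and $\Lambda=1$.

\begin{thm}
\label{thm:lower}
Let $X$ be Brownian motion absorbed outside $D=(-2,2)\times\{z\in\RR^{d-1}:|z|<1\}$, and let $Y_0=0$. There is a universal $c>0$ such that, for $d$ large, with probability at least $9/10$,
\[
\mu_t(\{|x_1|\geq1\})=0\quad\text{for all }0<t\leq e^{cd}.
\]
On the other hand, $\alpha(\{|x_1|\geq1\})=1-1/\sqrt2$.
\end{thm}

\begin{rem}
Theorem~\ref{thm:mix} fails for smooth non-affine drifts. In the cylinder above, take the drift $\nabla U$ with $U=\kappa(x_1)|z|^2/2$, where $\kappa\geq0$ is smooth, supported in $[-1,1]$ and equal to $1$ on $[-\frac12,\frac12]$. The drift and its derivatives are bounded uniformly in $d$. By Girsanov's theorem, for fixed $t$, the semigroup agrees up to factors bounded in $d$ with that of Brownian motion killed at rate $(d-1)\kappa(x_1)/2$. Take $x=(-\frac32,0)$, $y=-x$, $f=\one_{x_1<0}$ and $g=\one_{x_1>0}$. The contribution of $z$ cancels, and $P_tf(x)P_tg(y)/(P_tg(x)P_tf(y))\to\infty$ as $d\to\infty$.
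\end{rem}

\begin{rem}
Theorem~\ref{thm:algo} needs both convexity and randomness. For $u$ uniform on the unit sphere, the star-shaped domain $B(0,1)\cup\mathrm{conv}(\{0\}\cup B(8u,2))$ has at most a quarter of the absorption rate of $B(0,1)$, yet a given test tells the two apart with probability exponentially small in $d$. For randomness, we follow Elekes~\cite{Elekes}. A deterministic algorithm making $N$ tests cannot distinguish $B(0,\sqrt d)$ from a slight thickening, inside that ball, of the convex hull of the accepted points and the points $\pm\sqrt d\,e_i$. This hull fills a fraction at most $(N+2d)2^{-d}$ of the ball. By the Faber--Krahn inequality, its absorption rate is at least twice that of the ball unless $N+2d>2^{d/2}$.
\end{rem}

\section{Properties of the absorbed semigroup}
\label{sec:semigroup}

Subsection~\ref{sec:general} gathers two general tools, which do not involve convexity. The second one reduces Theorem~\ref{thm:mix} to~\eqref{eq:cross}. That inequality is proved in Subsection~\ref{sec:elliptic} for~\eqref{E} and in Subsection~\ref{sec:langevin} for~\eqref{L}.

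\subsection{General properties}
\label{sec:general}

Fix $t>0$. Let $W$ be the Wiener measure on $C([0,t],\RR^d)$, and let $H(\cdot|W)$ denote relative entropy. Given a Brownian motion $B$ on a filtered probability space, a \emph{control} is a progressively measurable process $a$ with $\EE\int_0^t|a_s|^2ds<\infty$. We write $B^a=B+\int_0^\cdot a_s\,ds$. We use two results of F\"ollmer~\cite{Follmer}; see also \cite[Proposition~1 and Theorem~2]{Lehec}.
\begin{itemize}
\item For every control, $H(\mathrm{Law}(B^a)|W)\leq\frac12\EE\int_0^t|a_s|^2ds$.
\item If $H(Q|W)<\infty$, there is a progressive functional $a$ of the canonical process $\omega$ such that $\omega-\int_0^\cdot a_s\,ds$ is a $Q$-Brownian motion in the canonical filtration and $H(Q|W)=\frac12\EE_Q\int_0^t|a_s|^2ds$.
\end{itemize}

\begin{lem}
\label{lem:var}
Let $F,F'$ be measurable functions on $C([0,t],\RR^d)$ with values in $(-\infty,+\infty]$, bounded from below. Set $Z(F)=\int e^{-F}dW$.
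\begin{enumerate}
\item[(i)] For every control $a$,
\[
-\log Z(F)\leq\EE\Big[F(B^a)+\frac12\int_0^t|a_s|^2ds\Big].
\]
\item[(ii)] If $Z(F)>0$ and $Z(F')>0$, there is a filtered space with one Brownian motion $B$ and two controls $a,a'$ such that equality holds in~(i) for $(F,a)$ and for $(F',a')$.
\end{enumerate}
\end{lem}

\begin{proof}
By Jensen's inequality, $-\log Z(F)\leq\EE_QF+H(Q|W)$ for every $Q$ of finite entropy. This gives~(i). Equality holds for $Q=e^{-F}W/Z(F)$, whose density is bounded. F\"ollmer's second result then gives a pair $(\omega,B)$ with $\omega=B^a$ that attains equality for $F$, and a similar pair $(\omega',B')$ for $F'$.

We glue the two pairs as in~\cite{YW}: take $B=B'$ and make $\omega,\omega'$ conditionally independent given $B$. Since $B$ is a Brownian motion in the filtration of $\omega$, the conditional law of $\omega|_{[0,s]}$ given $B$ depends only on $B|_{[0,s]}$. The same holds for $\omega'$. Hence $(\omega,\omega',B)|_{[0,s]}$ is independent of the increments of $B$ after time $s$. So $B$ is a Brownian motion in the joint filtration, and (ii) follows.
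\end{proof}

\begin{prop}
\label{prop:birkhoff}
Let $(P_t)$ be the semigroup of an absorbed Markov process with $P_t\one>0$. If \eqref{eq:cross} holds at some time $t_*$ with $\Delta(t_*)=\pi^2/4$, then there is a unique quasi-stationary distribution and \eqref{eq:mix} holds.
\end{prop}

\begin{proof}
For non-zero finite measures $\mu,\nu$, let $h(\mu,\nu)\in[0,\infty]$ be the smallest number such that $\mu(f)\nu(g)\leq e^{h(\mu,\nu)}\mu(g)\nu(f)$ for all bounded $f,g\geq0$. This is Hilbert's projective distance, and no $P_s$ increases it. For probability measures, taking $f$ or $g$ equal to $\one$ gives
\begin{equation}
\label{eq:hilbert}
|\log(d\mu/d\nu)|\leq h(\mu,\nu).
\end{equation}
Integrating~\eqref{eq:cross} shows that $h(\mu P_{t_*},\nu P_{t_*})\leq\pi^2/4$ for all $\mu,\nu$. Birkhoff's theorem~\cite{Birkhoff,EN} states that a positive linear map whose image has projective diameter at most $\Delta$ contracts $h$ by the factor $\tanh(\Delta/4)$. Since $\tanh(\pi^2/16)<e^{-1/2}$, we get for $t\geq t_*$
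\begin{equation}
\label{eq:contract}
h(\varphi_t(\mu),\varphi_t(\nu))\leq\frac{\pi^2}4\,e^{-(\lfloor t/t_*\rfloor-1)/2}\leq7\,e^{-t/(2t_*)}.
\end{equation}
Taking $\nu=\varphi_s(\mu)$ shows that $\varphi_t(\mu)$ is Cauchy in total variation. Each $\varphi_s$ is continuous for this norm, so the limit $\alpha$ is quasi-stationary. Taking $\nu=\alpha$ in~\eqref{eq:contract} and using~\eqref{eq:hilbert} gives~\eqref{eq:mix}, and therefore uniqueness.
\end{proof}

\subsection{The elliptic case}
\label{sec:elliptic}

For a continuous path $u:[0,t]\to\RR^d$, let $\cV(u)=\int_0^tV(u_s)\,ds$ if $u$ stays in $D$, and $\cV(u)=+\infty$ otherwise. Because $D$ and $V$ are convex,
\begin{equation}
\label{eq:swap}
\cV\big(u+\chi(u'-u)\big)+\cV\big(u'-\chi(u'-u)\big)\leq\cV(u)+\cV(u')
\end{equation}
for every continuous \emph{function} $\chi:[0,t]\to[0,1]$. This is stronger than the convexity of $\cV$, which corresponds to constant $\chi$.

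Let $X^x(\omega)$ be the solution of~\eqref{E} without absorption, started at $x$ and driven by the continuous path $\omega$. Then $P_tf(x)=Z(F_{x,f})$, where
\[
F_{x,f}(\omega)=\cV(X^x(\omega))-\log f(X_t^x(\omega)).
\]

\begin{proof}[Proof of~\eqref{eq:cross} in case~\eqref{E}]
We may assume that the left-hand side is positive. Let $B,a,a'$ be given by Lemma~\ref{lem:var}(ii) for $F_{x,f}$ and $F_{y,g}$, and set
\[
U=X^x(B^a),\qquad U'=X^y(B^{a'}),\qquad w=U'-U,\qquad c=a'-a.
\]
The variables $\cV(U)$, $\cV(U')$, $\log f(U_t)$ and $\log g(U'_t)$ are integrable. In particular both paths stay in $D$, so $|w|\leq\ell$. They are driven by the same Brownian motion, so $w$ is absolutely continuous and $\dot w=Mw+c$.

Let $\chi:[0,t]\to[0,1]$ be smooth, with $\chi_0=0$ and $\chi_t=1$. Put
\[
r=\chi c+e,\qquad e=\dot\chi\,w.
\]
Then $\frac{d}{ds}(\chi w)=M\chi w+r$, and therefore
\[
U+\chi w=X^x(B^{a+r}),\qquad U'-\chi w=X^y(B^{a'-r}).
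\]
The first path goes from $x$ to $U'_t$, and the second from $y$ to $U_t$. Apply Lemma~\ref{lem:var}(i) to $(F_{x,g},a+r)$ and to $(F_{y,f},a'-r)$, add the two inequalities, and subtract the two equalities that define $a$ and $a'$. The terms involving $f$ and $g$ cancel, and those involving $\cV$ are controlled by~\eqref{eq:swap}. Since
\[
\tfrac12\big(|a+r|^2+|a'-r|^2-|a|^2-|a'|^2\big)=r\cdot(r-c),
\]
we obtain
\begin{equation}
\label{eq:key}
\log\frac{P_tf(x)P_tg(y)}{P_tg(x)P_tf(y)}\leq\EE\int_0^t\Big(-\chi(1-\chi)|c|^2+(2\chi-1)\,c\cdot e+|e|^2\Big)ds.
\end{equation}
Maximizing over $c$, the integrand is at most
\[
\Big(1+\frac{(2\chi-1)^2}{4\chi(1-\chi)}\Big)|e|^2=\frac{\dot\chi^2\,|w|^2}{4\chi(1-\chi)}.
\]
For $\chi_s=\sin^2(\pi s/2t)$, this equals $(\pi/2t)^2|w|^2$. The right-hand side of~\eqref{eq:key} is then at most $\pi^2\ell^2/(4t)$.
\end{proof}

\begin{rem}
Homogeneity in time played no role. Inequality~\eqref{eq:cross} holds, with the same proof, for time-dependent affine drifts, convex killing rates and moving convex domains of diameter at most $\ell$.
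\end{rem}

\subsection{The Langevin case}
\label{sec:langevin}

\begin{proof}[Proof of~\eqref{eq:cross} in case~\eqref{L}]
Now $\cV$ is applied to the position. Lemma~\ref{lem:var}(ii) provides two controlled solutions $(q,p)$ and $(q',p')$. The difference $w=q'-q$ satisfies
\[
|w|\leq\ell,\qquad\ddot w=M_0w+M_1\dot w+c,\qquad c=a'-a.
\]
Suppose in addition that $\dot\chi_0=\dot\chi_t=0$. Then $q+\chi w$ and $q'-\chi w$ are the positions of the solutions with controls $a+r$ and $a'-r$, where
\[
r=\chi c+e,\qquad e=2\dot\chi\dot w+\ddot\chi w-\dot\chi M_1w.
\]
These solutions keep their initial states and exchange their final states, velocities included. Hence~\eqref{eq:key} holds with this $e$.

Let $\zeta_s=\frac st(1-\frac st)$, and define $\chi$ by $\chi_0=0$ and $\dot\chi=140\,\zeta^3/t$, so that $\chi_t=1$. For $s\leq t/2$ we have $\chi_s\geq35(s/t)^4(1-s/t)^3$ and $1-\chi_s\geq1/2$. By symmetry, $\chi(1-\chi)\geq\zeta^4$ on $[0,t]$. Moreover $|\ddot\chi|\leq420\,\zeta^2/t^2$. By Young's inequality, the integrand in~\eqref{eq:key} is at most $-\frac12\zeta^4|c|^2+\zeta^{-4}|e|^2$. Set
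\[
I=\int_0^t\zeta^4|c|^2ds,\qquad J=\int_0^t\zeta^2|\dot w|^2ds.
\]
With $C$ a universal constant, the integral in~\eqref{eq:key} is thus at most
\begin{equation}
\label{eq:kin}
-\frac I2+\frac{CJ}{t^2}+C\ell^2\Big(\frac1{t^3}+\frac{\|M_1\|^2}t\Big).
\end{equation}
We integrate by parts and use $|\dot\zeta|\leq1/t$ and the Cauchy--Schwarz inequality:
\[
J=-\int_0^t\big(2\zeta\dot\zeta\,w\cdot\dot w+\zeta^2w\cdot\ddot w\big)ds
\leq\Big(\frac2t+\|M_1\|\Big)\ell\sqrt{tJ}+\ell\sqrt{tI}+\|M_0\|\ell^2t.
\]
It follows that
\[
J\leq\Big(\frac2t+\|M_1\|\Big)^2\ell^2t+2\ell\sqrt{tI}+2\|M_0\|\ell^2t.
\]
Insert this in~\eqref{eq:kin} and use $2C\ell\sqrt{tI}/t^2\leq I/2+2C^2\ell^2/t^3$. The terms in $I$ cancel, and what remains is at most $\Delta(t)$ for a suitable universal $C_0$.
\end{proof}

Together with Proposition~\ref{prop:birkhoff}, this proves Theorem~\ref{thm:mix}.

\section{Proof of Theorem~\ref{thm:algo}}
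\label{sec:algo}

By Theorem~\ref{thm:mix}, it suffices to sample a conditioned path of length $T$ of order $R^2\log(1/\varepsilon)$. We replace this path by its values on a grid, whose law is log-concave. The difficulty is that survival is exponentially unlikely, so the discretization error must be controlled in relative terms. Subsection~\ref{sec:shrink} bounds the effect of shrinking the domain, and Subsection~\ref{sec:grid} uses this to treat the grid. The two parts of the theorem are proved in Subsections~\ref{sec:parti} and~\ref{sec:partii}.

We use the following known result.

\begin{thm}[\cite{AK,LV}]
\label{thm:LV}
Let $K\subset\RR^k$ be convex, with $B(0,1/L)\subset K\subset B(0,L)$, and let $S:K\to[0,L]$ be convex. Given membership tests for $K$ and values of $S$, a randomized algorithm of cost polynomial in $k$, $L$ and $1/\eta$ returns
\begin{itemize}
\item a point whose law is within $\eta$, in total variation, of the probability measure proportional to $e^{-S}\one_K$;
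\item an estimate of $\int_Ke^{-S}$ with relative error at most $\eta$, with probability at least $1-\eta$.
\end{itemize}
\end{thm}

\subsection{Shrinking the domain}
\label{sec:shrink}

Fix $T\geq1$. Let $\mathbf P$ be the law on $C([0,T],\RR^d)$ of the solution of~\eqref{E} started at $0$, without absorption. For $\rho\in[1/2,1]$, define
\[
Q_\rho(du)=e^{-\int_0^TV(u_s)ds}\,\one_{\{u_s\in\rho D\ \forall s\leq T\}}\,\mathbf P(du),
\]
and let $Z_\rho$ be its total mass. Thus $Z_1=P_T\one(0)$, and the endpoint of the path has law $\varphi_T(\delta_0)$ under $Q_1/Z_1$. Set $\Gamma=\pi^2d^2+5\Lambda^2$.

\begin{lem}
\label{lem:shrink}
We have $Z_{1/2}\geq e^{-\Gamma T}$, and $Z_{1-\delta}\geq e^{-2\delta\Gamma T}Z_1$ for all $\delta\in[0,1/2]$.
\end{lem}

\begin{proof}
Let $O$ be the event that the path stays in $B(0,1/2)$. A one-dimensional Brownian motion started at $0$ stays in $(-a,a)$ up to time $T$ with probability at least $e^{-\pi^2T/(8a^2)}$. Taking $a=1/(2\sqrt d)$ in each coordinate gives $W(O)\geq e^{-\pi^2d^2T/2}$. In $B(0,1/2)$ the drift has norm at most $2\Lambda$. Girsanov's theorem and the Cauchy--Schwarz inequality then give $W(O)^2\leq e^{4\Lambda^2T}\mathbf P(O)$. Since $V\leq\Lambda\leq\Lambda^2$, the first bound follows.

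Apply Lemma~\ref{lem:var}(ii) to the functionals that define $Z_1$ and $Z_{1/2}$, and let $U,U'$ be the two controlled paths. The path $(1-2\delta)U+2\delta U'$ has control $(1-2\delta)a+2\delta a'$ and stays in $(1-\delta)D$. By Lemma~\ref{lem:var}(i) and convexity,
\[
Z_{1-\delta}\geq Z_1^{1-2\delta}Z_{1/2}^{2\delta}.
\]
We conclude using $Z_1\leq1$.
\end{proof}

\subsection{Discretization}
\label{sec:grid}

Let $\eta\in(0,1/100]$ and $\delta=\eta/(\Gamma T)$. Choose an integer $n$ such that $h=T/n$ satisfies
\begin{equation}
\label{eq:n}
12\Lambda Rh\leq\delta,\qquad 2dn\exp\Big(-\frac{\delta^2}{32dh}\Big)\leq\eta\,e^{-\Gamma T}.
\end{equation}
We can take $n$ polynomial in $d,R,\Lambda,T$ and $1/\eta$. Define
\[
\widetilde Q(du)=e^{-h\sum_{i=1}^nV(u_{ih})}\,\one_{\{u_{ih}\in(1-\delta)D\ \forall i\leq n\}}\,\mathbf P(du).
\]

\begin{lem}
\label{lem:grid}
We have $\|\widetilde Q-Q_1\|_{TV}\leq10\,\eta Z_1$.
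\end{lem}

\begin{proof}
Let $G$ be the event that $|u_s-u_{ih}|\leq\delta/2$ for all $i<n$ and all $s\in[ih,(i+1)h]$. Within distance $\delta/2$ of $D$, the drift has norm at most $3\Lambda R$. So, starting from a point of $D$, a displacement larger than $\delta/2$ before time $h$ forces the Brownian motion to move by $\delta/4$. This has probability at most $2d\exp(-\delta^2/(32dh))$. By the Markov property, \eqref{eq:n} and Lemma~\ref{lem:shrink},
\begin{equation}
\label{eq:bad}
\mathbf P\big(G^c\cap\{u_{ih}\in D\ \forall i\leq n\}\big)\leq\eta\,e^{-\Gamma T}\leq\eta Z_1.
\end{equation}

By convexity, $(1-\delta)D+B(0,\delta)\subset D$. Hence a path of $G$ whose grid values lie in $(1-\delta)D$ stays in $D$. For such a path, the integral of $V$ and its Riemann sum differ by at most $\Lambda\delta T\leq\eta$. Therefore
\[
e^{-\eta}\,\one_G\,Q_{1-\delta}\leq\one_G\,\widetilde Q\leq e^{\eta}Q_1.
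\]
By the second inequality and~\eqref{eq:bad}, the positive part of $\widetilde Q-Q_1$ has mass at most $(e^\eta-1+\eta)Z_1\leq3\eta Z_1$. By the first one, \eqref{eq:bad} and Lemma~\ref{lem:shrink}, the mass of $\widetilde Q$ is at least
\[
e^{-\eta}(e^{-2\eta}-\eta)Z_1\geq(1-4\eta)Z_1.
\]
So the negative part has mass at most $7\eta Z_1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:algo}(i)}
\label{sec:parti}

Set $b_h=\int_0^he^{sM}b\,ds$ and $\Sigma_h=\int_0^he^{sM}e^{sM^*}ds$. Under $\widetilde Q$, the grid values $(x_1,\dots,x_n)$ have density $(2\pi)^{-nd/2}(\det\Sigma_h)^{-n/2}e^{-S}$ on $K=((1-\delta)D)^n$. Here $x_0=0$ and
\[
S(x_1,\dots,x_n)=\sum_{i=1}^n\Big(\tfrac12\big|\Sigma_h^{-1/2}(x_i-e^{hM}x_{i-1}-b_h)\big|^2+hV(x_i)\Big).
\]
The set $K$ and the function $S$ are convex, and $B(0,1/2)\subset K\subset B(0,R\sqrt n)$. The eigenvalues of $\Sigma_h$ are at least $he^{-2\Lambda h}$, so $S$ is bounded on $K$ by a polynomial in the parameters. Thus Theorem~\ref{thm:LV} applies at polynomial cost.

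Take $\eta=\varepsilon/100$ and $T=8R^2\log(7/\eta)$. Since $\ell\leq2R$, Theorem~\ref{thm:mix} gives
\begin{equation}
\label{eq:close}
e^{-\eta}\alpha\leq\varphi_T(\delta_0)\leq e^{\eta}\alpha.
\end{equation}
The algorithm samples $(x_1,\dots,x_n)$ and returns $x_n$. The error in total variation is at most $\eta$ from Theorem~\ref{thm:LV}, $20\eta$ from Lemma~\ref{lem:grid} after normalization, and $2\eta$ from~\eqref{eq:close}. The sum is less than $\varepsilon$.

Integrating $P_1\one$ in~\eqref{eq:close} gives
\[
\Big|\log\frac{P_T\one(0)}{P_{T+1}\one(0)}-\lambda_0\Big|\leq\eta.
\]
We apply Lemma~\ref{lem:grid} and Theorem~\ref{thm:LV} at the horizons $T$ and $T+1$. With probability at least $1-2\eta$, this gives both survival probabilities with relative error at most $12\eta$, and hence $\lambda_0$ with error at most $\varepsilon$. \qed

\subsection{Proof of Theorem~\ref{thm:algo}(ii)}
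\label{sec:partii}

The ellipsoid method \cite[Theorems~4.3.2 and~4.6.1]{GLS} finds, at a cost polynomial in $d$ and $\log R$, an ellipsoid $\cE\subset D$ whose dilation by $3d^{3/2}$ about its centre contains $D$. Relative errors are unchanged by translating and scaling $D$. We may therefore assume that $\cE$ is centred at $0$ with smallest semi-axis $1$, and that $D\subset B(0,6d^{3/2}R)$. Then $D$ contains the unit ball and lies in a slab of width $6d^{3/2}$, so
\[
\frac1{8d^3}\leq\lambda_0\leq2d^2.
\]

For a domain $D'$ with absorption rate $\lambda'$, let $\mathcal H(D')$ be the integral over $x\in D'$ of the probability of staying in $D'$ up to time $T$, starting from $x$. Let $\phi\geq0$ be the principal eigenfunction, normalized in $L^2$. The heat kernel at time $1$ has $L^2$ norm at most $1$, so $\phi\leq e^{\lambda'}$ and hence $\int\phi\geq e^{-\lambda'}$. The spectral theorem gives
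\begin{equation}
\label{eq:content}
e^{-\lambda'(T+2)}\leq\mathcal H(D')\leq|D'|\,e^{-\lambda'T}.
\end{equation}

Now take $\delta=\varepsilon/10$. The rate of $(1-\delta)D$ is $\lambda'=(1-\delta)^{-2}\lambda_0\leq(1+\varepsilon/4)\lambda_0$. With $h=T/n$, define
\[
\widetilde{\mathcal H}=\int_{(1-\delta)D}\PP\Big(x+B_{ih}\in(1-\delta)D\text{ and }|B_{ih}-B_{(i-1)h}|\leq\tfrac\delta2,\ 1\leq i\leq n\Big)dx.
\]
The event $G$ of Lemma~\ref{lem:grid} fails with probability at most $\beta=2dn\exp(-\delta^2/(8dh))$. As in that lemma,
\[
\mathcal H((1-\delta)D)-|D|\beta\leq\widetilde{\mathcal H}\leq\mathcal H(D)+|D|\beta.
\]
Choose $n$, polynomial in $d,\log R,T$ and $1/\varepsilon$, such that $|D|\beta\leq\frac12e^{-8d^2(T+2)}$. By~\eqref{eq:content},
\[
\tfrac12e^{-\lambda'(T+2)}\leq\widetilde{\mathcal H}\leq(|D|+1)\,e^{-\lambda_0T}.
\]
Both $\log(|D|+1)$ and $1/\lambda_0$ are bounded by polynomials in $d$ and $\log R$. So for a polynomially large $T$, any estimate $\widehat{\mathcal H}$ of $\widetilde{\mathcal H}$ within a factor $2$ satisfies
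\[
\big|-T^{-1}\log\widehat{\mathcal H}-\lambda_0\big|\leq\varepsilon\lambda_0.
\]

To compute $\widehat{\mathcal H}$, let $\Theta$ be a linear map sending the unit ball onto $\cE$. Use as variables $\Theta^{-1}x$ and the increments $\xi_i=B_{ih}-B_{(i-1)h}$. Up to an explicit factor, $\widetilde{\mathcal H}=\int_Ke^{-S}$, where $S=\sum_i|\xi_i|^2/(2h)$ and $K$ is convex. The set $K$ contains the centred ball of radius $\min(\delta/2,1/(4n))$ and lies in that of radius $3d^{3/2}+\sqrt n$. Moreover $S\leq n/h$ on $K$. Theorem~\ref{thm:LV} concludes the proof. \qed

\section{Proof of Theorem~\ref{thm:lower}}
\label{sec:lower}

Under $\alpha$, the first coordinate has density proportional to $\cos(\pi x_1/4)$, which gives the last assertion. Put $m=d-1$ and write $x=(x_1,z)$. We may replace $D$ by the infinite cylinder $\{|z|<1\}$, because the two reinforced processes can be coupled to agree until $|x_1|$ reaches $2$. Let $\mathcal F_n$ be the $\sigma$-field generated by the first $n$ excursions. We first show that restarts are not too frequent, and then that the first coordinate spreads slowly.

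\subsection{A lower bound on the restart times}

\begin{lem}
\label{lem:theta}
With probability at least $1-e^{-3}-e^{-m}-2/m$, we have $\theta_n\geq n/(96m^2)$ for all $n\geq1$.
\end{lem}

\begin{proof}
Let $\psi(x)=1-|z|^2$ and let $\mathcal L$ be one half of the Laplacian. Then $\mathcal L\psi=-m$ and $\mathcal L(\psi^2)=4-(2m+4)\psi$. The function $\psi^2$ vanishes at the end of each excursion, is non-negative at its start, and equals $1$ at time $0$. Set $I_t=\int_0^t\psi(Y_s)ds$. Summing It\^o's formula over the first $n$ excursions gives
\[
(2m+4)I_{\theta_n}\geq4\theta_n+1+N_{\theta_n},
\]
where $N$ is a continuous local martingale with $\langle N\rangle\leq16I$. By the exponential maximal inequality, with probability at least $1-e^{-m}$ we have $N\geq-1-\frac m2\langle N\rangle$ at all times. On this event $(10m+4)I_{\theta_n}\geq4\theta_n$, so that
\begin{equation}
\label{eq:psi}
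\mu_{\theta_n}(\psi)\geq\frac1{4m},\qquad\forall n\geq1.
\end{equation}

It\^o's formula also gives
\[
\psi(x)=\EE_x\int_0^{\tau_\partial}e^{-12ms}\big(m+12m\psi(X_s)\big)ds\leq2\big(1-\EE_xe^{-12m\tau_\partial}\big).
\]
Hence $\EE[e^{-12m(\theta_{n+1}-\theta_n)}\mid\mathcal F_n]\leq e^{-1/(8m)}$ whenever the inequality in~\eqref{eq:psi} holds at step $n$. So the sequence
\[
\exp\Big(-12m(\theta_n-\theta_1)+\frac{n-1}{8m}\Big),
\]
stopped at the first failure of~\eqref{eq:psi}, is a supermartingale started at $1$. It stays below $e^3$ with probability at least $1-e^{-3}$. When this and~\eqref{eq:psi} hold,
\[
\theta_n\geq\theta_1+\frac{n-1}{96m^2}-\frac1{4m},\qquad\forall n\geq1.
\]
Finally, during the first excursion the martingale $|z_s|^2-ms$ has variance $2ms^2$. Doob's inequality gives $\PP(\theta_1<1/(2m))\leq2/m$, and the lemma follows.
\end{proof}

\subsection{End of the proof}

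Let $f(x)=\cosh(mx_1/3)\,e^{-m|z|^2/4}$. In the cylinder,
\[
\mathcal Lf=m^2\Big(\frac1{18}+\frac{|z|^2}8-\frac14\Big)f\leq-\frac{m^2}{15}f,
\]
and $f\geq\frac12e^{m/12}$ on $\{|x_1|\geq1\}$. Consequently,
\begin{equation}
\label{eq:lyap}
\EE_x\int_0^{\tau_\partial}f(X_s)ds\leq\frac{15f(x)}{m^2},\qquad
\PP_x(X\text{ visits }\{|x_1|\geq1\})\leq2e^{-m/12}f(x).
\end{equation}

Let $S_n=\theta_n\mu_{\theta_n}(f)$, and let $\sigma$ be the first $n\geq1$ with $\theta_n<n/(96m^2)$. Excursion $n+1$ starts from $\mu_{\theta_n}$. By~\eqref{eq:lyap}, on $\{n<\sigma\}$,
\[
\EE[S_{n+1}\mid\mathcal F_n]\leq\Big(1+\frac{15}{m^2\theta_n}\Big)S_n\leq\Big(1+\frac1n\Big)^{1440}S_n.
\]
Since $\EE S_1\leq15/m^2$, induction gives $\EE[S_n\one_{n<\sigma}]\leq15\,n^{1440}/m^2$. Hence
\[
\EE[\mu_{\theta_n}(f)\one_{n<\sigma}]\leq1440\,n^{1439}.
\]
By the second bound in~\eqref{eq:lyap}, the probability that $\sigma=\infty$ and that one of the first $k$ excursions visits $\{|x_1|\geq1\}$ is at most $2880\,e^{-m/12}k^{1440}$. This tends to $0$ for $k=\lceil e^{m/20000}\rceil$. On $\{\sigma=\infty\}$ we have $\theta_k\geq k/(96m^2)$, which exceeds $e^{cd}$ for $c$ small and $d$ large. Since $e^{-3}<1/10$, Lemma~\ref{lem:theta} completes the proof. \qed

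\end{document}
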